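\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title[Maximal Chebyshev curves and Hermitian coverings]{Chebyshev polynomials, maximal superelliptic curves, and Hermitian coverings}
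\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subject of this paper is the curve $\cC_{n,d}$ with equation $y^n=\varphi_d(x)$, where $\varphi_d$ is the Chebyshev polynomial of degree $d\geq 3$. We find all triples $(n,d,q)$ with $\gcd(q,2nd)=1$ for which $\cC_{n,d}$ is maximal over $\FF_{q^2}$. This extends the classification by Tafazolian and Top for $n=2$, and it brings to light a new infinite family with $4|n$. For all $d$ above an absolute bound we also decide which of these curves are covered by a Hermitian curve, allowing arbitrary morphisms. In particular, the maximal hyperelliptic curves that Tafazolian and Top found in characteristic $p\equiv 1\bmod 4$ are not covered by any Hermitian curve once their genus is large, which answers a question of theirs in that range. The proofs use Jacobi sums, pencils on plane curves, and heights over the function field of the plane.
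\end{abstract}

\maketitle

{\bf\em Keywords:} finite field, maximal curves, Hermitian curve, Chebyshev polynomials, Jacobi sums, heights.

\emph{Mathematics Subject Classification}: 11G20, 11T24, 14G15, 14H25, 14H51.

\section{Introduction}\label{intro}

The Chebyshev polynomial $\varphi_d(x)\in\ZZ[x]$ of degree $d\geq 1$ is determined by
\[ \varphi_d(t+t^{-1})=t^d+t^{-d}.\]
We use the same symbol for its reductions, and we need two of its properties:
\begin{itemize}
\item[$*$] $\varphi_{ab}=\varphi_a\circ\varphi_b$;
\item[$*$] in characteristic prime to $2d$ it has $d$ distinct zeros, namely the $\zeta+\zeta^{-1}$ with $\zeta^{2d}=-1$.
\end{itemize}
Let $n\geq 2$ and $d\geq 3$, and let $q=p^e$ be a power of a prime $p\nmid 2nd$. Write $\cC_{n,d}$ for the smooth projective curve over $\FF_p$ given by
\[ y^n=\varphi_d(x),\]
and put $\cH_d=\cC_{2,d}$. The genus of $\cC_{n,d}$ is $g=\big((n-1)(d-1)-\gcd(n,d)+1\big)/2$, and $\cC_{n,d}$ covers $\cC_{n',d'}$ whenever $n'|n$ and $d'|d$. A curve of genus $g$ is maximal over $\FF_{q^2}$ if it has $q^2+1+2gq$ points over that field. The Hermitian curve
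\[ \cX_q\colon\; x_0^{q+1}+x_1^{q+1}+x_2^{q+1}=0\]
is maximal, and so is every curve that it covers over $\FF_{q^2}$. We ask when $\cC_{n,d}$ is maximal, and when such a covering accounts for this.

Tafazolian and Top \cite[Thm.~3.4.1]{TT} proved that $\cH_\ell$ is maximal over $\FF_{p^{\ell-1}}$ if $\ell\equiv p\equiv 1\bmod 4$ are primes and $p$ is a primitive root modulo $\ell$. At the end of \cite[\S3.4]{TT} they ask whether these curves are covered by the Hermitian curve. Building on \cite{TT19,DTT,TT}, they recently completed the list of maximal curves $\cH_d$ in \cite{TT2}. The plane curves $\cC_{d,d}$ are treated in \cite{DTT}, and related families in \cite{KTT}.

\vspace{\baselineskip}
Our first main result, Thm.~\ref{classification}, lists all $(n,d,q)$ for which $\cC_{n,d}$ is maximal over $\FF_{q^2}$. The list consists of the \emph{standard} triples, defined by
\begin{equation}\label{standard}
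q\equiv -1\bmod 2n\quad\text{and}\quad q\equiv\pm1\bmod 2d,
\end{equation}
the further hyperelliptic cases of \cite{TT,TT2}, and a new family with $4|n$. The second main result is Thm.~\ref{covering}: above an absolute bound on $d$, only the standard triples come from a Hermitian curve. A special case of the two theorems, to be compared with the theorem of \cite{TT} (which is the first assertion for $n=2$), reads as follows.
\begin{quote}\em
Let $n\geq 2$ be a power of $2$, and let $\ell\equiv p\equiv n-1\bmod 2n$ be primes such that $-p$ is a primitive root modulo $\ell$. Then $\cC_{n,\ell}$ is maximal over $\FF_{p^{2e}}$ exactly when $e$ is an odd multiple of $(\ell-1)/2$. If $\ell$ exceeds an absolute constant, then no Hermitian curve covers $\cC_{n,\ell}$, not even over $\overline{\FF}_p$.
\end{quote}
We have not computed this constant, and the covering problem for small degrees such as $\ell=5$ is left open.

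Maximal curves not covered by the Hermitian curve were first found by Giulietti and Korchm\'aros \cite{GK}; recent examples are in \cite{MW,HMW}. In \cite{GK,HMW} the genus is so large that a covering would have degree below $q$. In our situation the genus may stay fixed while $q$ grows, and point counts and the Hurwitz formula allow all degrees from about $q$ to about $q^2/2g$. We therefore extend a supposed covering to a polynomial identity on $\PP^2$ and differentiate it.

Section~\ref{prelim} expresses the eigenvalues of Frobenius as Jacobi sums. Maximality is settled in Section~\ref{maximality}, and Section~\ref{hermitian} deals with coverings and ends with the remaining question.

\section{Preliminaries}\label{prelim}

A curve is maximal over $\FF_{q^2}$ precisely when Frobenius acts on its jacobian as $[-q]$. If the genus is positive, the curve is then maximal over the extensions of odd degree and over no others.

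The curve $\cH_4$ has genus $1$ and $j$-invariant $8000$, so it has CM by $\ZZ[\sqrt{-2}]$. It is supersingular exactly for $p\equiv 5,7\bmod 8$, and then its trace over $\FF_p$ is $0$. Thus
\begin{equation}\label{H4}
\cH_4/\FF_{q^2}\text{ is maximal}\;\Longleftrightarrow\; q\equiv 5,7\bmod 8.
\end{equation}
For the other curves we start from a familiar argument with branch points; compare \cite{TaTo}.

\begin{lem}\label{torsion}
If $(n,d)\neq(2,4)$ and $\cC_{n,d}/\FF_{q^2}$ is maximal, then $n|q+1$ and $q^2\equiv 1\bmod 4d$.
\end{lem}
\begin{proof}
Let $P_1,\ldots,P_d$ be the points with $y=0$. A function with divisor $\sum a_iP_i$ is an eigenvector for $y\mapsto\zeta_ny$, so it has the form $y^jr(x)$, and all $a_i$ are congruent modulo $n$. Frobenius acts on the $P_i$ by a permutation $\pi$, and by maximality $P_{\pi i}-P_{\pi j}+qP_i-qP_j$ is principal.

Suppose $\pi i\neq i$ and take $j\neq i,\pi i$. The coefficient of $P_{\pi i}$ is $1$, so all $d$ coefficients are nonzero and $d\leq 4$. For $d=3$ the zeros of $\varphi_d$ lie in $\FF_{p^2}$. For $d=4$ the permutation must be $x\mapsto -x$, so $P_{\pi j}$ has coefficient $-1$ and $n=2$. Hence $\pi$ is trivial, which means $q^2\equiv 1\bmod 4d$. Now $(q+1)(P_1-P_2)$ is principal, and $n|q+1$ follows since $d\geq 3$.
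\end{proof}

Fix a generator of the character group of $\FF_{q^2}^\times$. For $a\in\QQ/\ZZ$ killed by $q^2-1$, let $\chi_a$ be its $(q^2-1)a$-th power, and let $G(a)$ be minus the Gauss sum of $\chi_a$ for the canonical additive character. If $a,b,a+b\neq 0$, put
\[ E(a,b)=-\sum_{z\neq 0,1}\chi_a(z)\chi_b(1-z)=\frac{G(a)G(b)}{G(a+b)}.\]
We use the following classical facts, valid for $a\neq 0$; see \cite[Chs.~1 and 11]{BEW}.
\begin{itemize}
\item[(G1)] $G(pa)=G(a)$ and $G(a)G(-a)=\chi_a(-1)q^2$.
\item[(G2)] If $(q+1)a=0$, then $G(a)=-q$ when $\frac{q+1}{2}a=0$, and $G(a)=q$ otherwise. In particular $E(a,b)=-q$ if $q+1$ kills $a$ and $b$.
\item[(G3)] (Hasse--Davenport) If $r|q^2-1$ is odd and $ra\neq 0$, then
\[\textstyle\prod_{rc=0}G(a+c)=\chi_a(r)^{-r}\,G(ra)\,q^{r-1}.\]
\end{itemize}

\begin{lem}\label{eigen}
Suppose $2n$ and $2d$ divide $q^2-1$. The eigenvalues of Frobenius of $\cC_{n,d}/\FF_{q^2}$ are the $E(a,b)$ with $(a,b)$ in
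\[
\Sigma_{n,d}=\{(\alpha+c,\alpha-c)\;:\;2n\alpha=2dc=0,\ \text{ and }\ 2\alpha,\,2c,\,\alpha\pm c\neq 0\}.
\]
\end{lem}
\begin{proof}
Put $m=q^2-1$. The first cohomology of the Fermat curve $U^m+V^m=1$ is a sum of eigenlines for $\mu_m^2$, indexed by the $(a,b)$ with $a,b,a+b\neq0$, and Frobenius acts on these by $E(a,b)$; see \cite{Weil}. The functions
\begin{equation}\label{fermat}
t=(U/V)^{m/2d},\qquad y=(UV)^{-m/2n}
\end{equation}
satisfy $y^n=t^d+t^{-d}$. They define the quotient belonging to the group of characters generated by $(\frac1{2n},\frac1{2n})$ and $(\frac1{2d},-\frac1{2d})$. The further quotient by $U\leftrightarrow V$ is $\cC_{n,d}$. This involution interchanges the lines $(a,b)$ and $(b,a)$. It acts as $-1$ on the lines $(a,a)$, because together with the $(\zeta,\zeta^{-1})\in\mu_m^2$ it generates a group whose quotient is the line with coordinate $UV$.
\end{proof}

To exclude maximality we use Dirichlet characters, in the manner of \cite{KR,Aoki}, and of \cite{TT2} for $n=2$. Call a primitive Dirichlet character $\psi$ \emph{admissible} if it is odd and $\psi(p)=1$. A product of characters is replaced by the primitive character inducing it. Let $B_1\colon\QQ/\ZZ\to\QQ$ be given by $B_1(0)=0$ and $B_1(a)=a-\frac12$ for $0<a<1$. Let $\tau_\psi(a)$ be the mean of $\overline{\psi}(t)B_1(ta)$ over $t\in(\ZZ/m\ZZ)^\times$, with $m$ any common multiple of the order of $a$ and the conductor $m_\psi$. For odd $\psi$ one has:
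\begin{itemize}
\item[(T1)] $\tau_\psi(a)=0$ unless $m_\psi$ divides the order of $a$.
\item[(T2)] If $a$ has order $m_\psi$, then $\tau_\psi(a)\neq0$, and $\tau_\psi(wa)=\psi(w)\tau_\psi(a)$ for $w$ prime to $m_\psi$.
\item[(T3)] If $a$ has order $m_\psi$ and $c$ has prime order $r\nmid m_\psi$, then $(r-1)\tau_\psi(a+c)=(\psi(r)-1)\tau_\psi(a)$.
\end{itemize}
Here (T2) is the nonvanishing of $L(0,\overline\psi)$, see \cite[Ch.~4]{Was}, and (T3) follows from $\sum_{rc=0}B_1(a+c)=B_1(ra)$.

\begin{lem}\label{pure}
Suppose $(q+1)(a+b)=0$ and $E(a,b)/q$ is a root of unity. Then $\tau_\psi(a)+\tau_\psi(b)=0$ for all admissible $\psi$. In particular, suppose $(a,b)=(\alpha+c,\alpha-c)$ where $\alpha,c$ have coprime orders $m_1,m_2$. Then no admissible character of conductor $m_1m_2$ has an even component modulo $m_2$.
\end{lem}
\begin{proof}
By Galois conjugation and (G2), $G(ta)G(tb)/q^2$ is a root of unity for every $t$ prime to $q^2-1$. Stickelberger's formula for the valuation of a Gauss sum \cite[\S11.2]{BEW} gives $\sum_{i=0}^{2e-1}\big(B_1(p^ita)+B_1(p^itb)\big)=0$. Multiply by $\overline\psi(t)$ and take the mean. The last assertion follows from (T2).
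\end{proof}

For $j\geq1$ fix an odd character $\psi_j$ of conductor $2^{j+1}$. It satisfies $\psi_j(2^j-1)=1$.

\begin{lem}\label{notss}
If $n=2^j$ is the largest power of $2$ dividing $p+1$, then the curve $y^n=s+s^{-1}$ is not supersingular in characteristic $p$.
\end{lem}
\begin{proof}
By \eqref{fermat} with $d=1$ and $q=p$, one of its eigenvalues is $E(\frac1{2n},\frac1{2n})$. Apply Lemma~\ref{pure} and (T2) to the admissible character $\psi_j$.
\end{proof}

\section{Maximality}\label{maximality}

In this section $f$ denotes the order of $p$ modulo $2n$.

\begin{thm}\label{classification}
Let $n\geq 2$, $d\geq3$, and let $q$ be a power of a prime $p\nmid 2nd$. The curve $\cC_{n,d}$ is maximal over $\FF_{q^2}$ if and only if one of the following holds.
\begin{itemize}
\item[(a)] $q\equiv-1\bmod 2n$ and $q\equiv\pm1\bmod 2d$.
\item[(b)] $n=2$, $d=4$ and $q\equiv 5\bmod 8$.
\item[(c)] $n=2$ and $d\in\{\ell^k,2\ell^k\}$ with $\ell$ prime, $\ell\equiv p\equiv1\bmod 4$, the prime $p$ generates $(\ZZ/\ell^k\ZZ)^\times$, and $q\equiv-1\bmod \ell^k$.
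\item[(d)] $4|n$ and $d=\ell^k$ with $\ell\equiv 3\bmod 4$ prime, $\ell$ is congruent to a power of $p$ modulo $2n$, the class of $p^f$ generates $(\ZZ/d\ZZ)^\times/(\pm1)$, and $q\equiv n-1\bmod 2n$, $q\equiv1\bmod d$.
\end{itemize}
\end{thm}

For $n=2$ this is the classification of \cite{TT2}; the proof below does not depend on it.

\subsection{Sufficient conditions}\label{sufficient}
In case (a), apply \eqref{fermat} with $m=q+1$ to $U^{q+1}+V^{q+1}=1$ if $2d|q+1$. If $2d|q-1$, use $t=(U/V)^{(q-1)/2d}$ and $y=(UV)^{-(q+1)/2n}$ on $U^qV+UV^q=1$. Both curves are models of $\cX_q$, and $y^n=t^d+t^{-d}$ on both. So $\cX_q$ covers $\cC_{n,d}$ over $\FF_{q^2}$. Case (b) is contained in \eqref{H4}, and (c) and (d) follow from the next result.

\begin{pro}\label{sign}
Let $n$ be even and $q\equiv n-1\bmod 2n$. Let $\ell\neq p$ be a prime congruent to a power of $p$ modulo $2n$. Assume that $p^f$ generates $(\ZZ/\ell^k\ZZ)^\times/(\pm1)$ and that $q\equiv\pm1\bmod\ell^k$.
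\begin{itemize}
\item[(i)] If $n=2$ and $p\equiv1\bmod4$, then $\cH_{\ell^k}/\FF_{q^2}$ is maximal if and only if $q\equiv-1\bmod\ell$. In that case $\cH_{2\ell^k}/\FF_{q^2}$ is maximal too.
\item[(ii)] If $4|n$ and $\ell\equiv3\bmod4$, then $\cC_{n,\ell^k}/\FF_{q^2}$ is maximal if and only if $q\equiv1\bmod\ell$.
\end{itemize}
\end{pro}
\begin{proof}
Consider an eigenvalue $E=E(\alpha+c,\alpha-c)$ of $\cC_{n,\ell^k}$. After adding $\frac12$ to both $\alpha$ and $c$ if necessary, $c$ has order $\ell^i$ with $i\geq1$.

Suppose $n\alpha=0$. If $qc=-c$, then $E=-q$ by (G2). If $qc=c$, then $\alpha-c=-q(\alpha+c)$. So $G(\alpha+c)G(\alpha-c)=q^2$ and $G(2\alpha)=-q$, and again $E=-q$.

Now suppose $n\alpha=\frac12$. Then $(q+1)\alpha=\frac12$, so $G(2\alpha)=q$ and $\chi_\alpha$ restricts to the quadratic character of $\FF_q^\times$. By (G1), $E$ does not change when $c$ is replaced by $\pm p^fc$. Hence it is the same for all $c$ of order $\ell^i$, and therefore it lies in $\QQ(\zeta_{2n})$. Divide (G3) for $r=\ell^i$ by (G3) for $r=\ell^{i-1}$ and use $G(\ell\alpha)=G(\alpha)$. For $\zeta=E/q$ this gives
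\[ \zeta^{\ell^{i-1}(\ell-1)/2}=\chi_\alpha(\ell)=\pm1.\]
So $\zeta$ is a root of unity and $\zeta^{2n}=1$. By (G1) also $\zeta^p=\zeta$. Thus $\zeta^{q-1}=\zeta^{2(q+1)}=1$, and $\zeta^4=1$.

In (ii), $p\equiv3\bmod4$ and $e$ is odd, so $\zeta=\pm1$. The exponent displayed above is odd, and quadratic reciprocity yields $\zeta=\leg{\ell}{p}=-\leg{q}{\ell}$. This equals $-1$ precisely when $q\equiv1\bmod\ell$.

In (i), $\ell\equiv 1\bmod 4$ and $p$ is a primitive root modulo $\ell$, so $\ell-1$ divides $2e$. Modulo a prime above $\ell$ we have $E\equiv E(\alpha,\alpha)$. The Hasse--Davenport lifting relation gives $E(\alpha,\alpha)=\pi^{2e}$ for a Gaussian integer $\pi$ of norm $p$. As $\pi$ reduces to an element of $\FF_\ell^\times$, we get $E\equiv1$. So $\zeta=-1$ precisely when $q\equiv-1\bmod\ell$. In that case the pairs in $\Sigma_{2,2\ell^k}\setminus\Sigma_{2,\ell^k}$, being killed by $2\ell^k$, are killed by $q+1$, and (G2) applies to them.
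\end{proof}

For the converse, assume that $\cC_{n,d}/\FF_{q^2}$ is maximal. In view of \eqref{H4} we take $(n,d)\neq(2,4)$. By Lemmas~\ref{torsion} and \ref{eigen}, Lemma~\ref{pure} applies to every pair in $\Sigma_{n,d}$. Since $n|q+1$, there are two cases.

\subsection{Case \texorpdfstring{$q\equiv-1\bmod 2n$}{q=-1 mod 2n}}\label{caseminus}
We show that (a) holds. From $q^2\equiv1\bmod4d$ it follows that $q\equiv\pm1$ modulo every prime power dividing $2d$. If (a) fails, then $2d$ has divisors $r_+$ and $r_-$, each an odd prime or $4$, with $q\equiv1\bmod r_+$ and $q\equiv-1\bmod r_-$. Choose also $r_0|2n$ that is an odd prime or $4$; then $r_0\neq r_+$.

Let $\omega_+,\omega_-,\omega_0$ be characters of largest $2$-power order modulo $r_+,r_-,r_0$. They are odd. If $2^s$ is the largest power of $2$ dividing $e$, then $\omega_0(p)$ and $\omega_-(p)$ have order $2^{s+1}$, while the order of $\omega_+(p)$ divides $2^s$.

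If $r_0\neq r_-$, then $\omega_0\omega_+\omega_-^i$ is admissible for some odd $i$. This contradicts Lemma~\ref{pure} for $\alpha=\frac1{r_0}$ and $c=\frac1{r_+}+\frac1{r_-}$.

If $r_0=r_-$, let $r$ be the prime dividing it. Then $r$ divides both $n$ and $d$, so $(a,b)=(\frac1r+\frac1{r_+},-\frac1{r_+})$ is in $\Sigma_{n,d}$. If $\omega_+$ is admissible, Lemma~\ref{pure} and (T3) give $\omega_+(r)=r$, which is absurd. Otherwise $s\geq1$, so $r$ is odd. Then $\psi=\omega_+\omega_-^i$ is admissible of conductor $rr_+$ for some even $i$, and $\tau_\psi(a)\neq0=\tau_\psi(b)$. This is again a contradiction.

\subsection{Case \texorpdfstring{$q\equiv n-1\bmod 2n$}{q=n-1 mod 2n}}
Here $n$ and $q+1$ are exactly divisible by the same power $2^j\geq2$. Put $\alpha_0=1/2^{j+1}$, and note that $\psi_j(q)=1$.

First, $4\nmid d$. Indeed, $4|d$ implies $q\equiv\pm1\bmod8$. For $j=1$ this gives $q\equiv1\bmod8$, which contradicts \eqref{H4} for the quotient $\cH_4$. For $j\geq2$ it gives $j\geq3$, and $\psi_j$ is admissible because $e$ is odd. The pair $(\alpha_0+\frac18,\alpha_0-\frac18)$ has the form $(a,wa)$ with $w^2\equiv1+2^j\bmod2^{j+1}$. So $\psi_j(w)^2=-1$, whereas Lemma~\ref{pure} requires $\psi_j(w)=-1$. Hence $d\in\{d',2d'\}$ with $d'>1$ odd. Let $\ell$ be any prime factor of $d'$.

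Next, $\psi_j$ is admissible. This can only fail if $j=1$, $p\equiv3\bmod4$ and $e$ is even. In that situation let $m$ be the order of $p$ in $\FF_\ell^\times/(\pm1)$. If $m$ is even, there is an even character $\chi$ modulo $\ell$ with $\chi(p)=-1$, and $\psi_1\chi$ contradicts Lemma~\ref{pure}. If $m$ is odd, then $\cH_\ell$ is maximal over $\FF_{p^{2m}}$ by \S\ref{sufficient}. So it is not maximal over $\FF_{q^{2m}}$, although it is maximal over $\FF_{q^2}$. This is impossible.

By (T3), the pair $(\alpha_0+\frac1\ell,\alpha_0-\frac1\ell)$ gives $\psi_j(\ell)=1$. If $\ell|n$, the pair $(\alpha_0+\frac1\ell,\alpha_0)\in\Sigma_{n,d}$ would then give $\tau_{\psi_j}(\alpha_0)=0$. So $\gcd(n,d')=1$. In the same way $\alpha=1/m_\psi$ and $c=1/\ell$ give $\psi(\ell)=1$ for every admissible $\psi$ with $m_\psi|2n$. Such $\psi$ exist, so they generate the character group of $(\ZZ/2n\ZZ)^\times/\langle p\rangle$. Therefore $\ell$ is a power of $p$ modulo $2n$.

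Suppose $\chi$ is a nontrivial even character modulo $d'$ with $\chi(p^f)=1$. There is a character $\psi$ modulo $2n$ with $\psi(p)=\chi(p)^{-1}$, and multiplying by $\psi_j$ if necessary we make it odd. Then $\psi\chi$ contradicts Lemma~\ref{pure}. Consequently $p^f$ generates $U=(\ZZ/d'\ZZ)^\times/(\pm1)$.

If $j=1$, then $p$ and all prime factors of $d'$ are $1\bmod4$. As $U$ is cyclic, $d'=\ell^k$. As $\#U$ is even, $f$ is odd. Hence $q^2\equiv1\bmod2n$ forces $q\equiv1\bmod2n$, that is, $n=2$. Moreover $p$ generates $(\ZZ/\ell^k\ZZ)^\times$, since $-1$ is a square in this group. Now Prop.~\ref{sign}(i) gives (c).

If $j\geq2$, then $q\equiv3\bmod4$, and \S\ref{caseminus} applied to $\cH_d$ shows $q\equiv\pm1\bmod2d$. So $\#U$ divides the odd number $e$, and $d'=\ell^k$ with $\ell\equiv3\bmod4$. By Prop.~\ref{sign}(ii), $q\equiv1\bmod\ell$. Hence $q\equiv1\bmod2d$, which rules out $d=2d'$. We obtain (d), and Thm.~\ref{classification} is proved.\qed

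\begin{example}
The genus $15$ curve $y^4=\varphi_{11}(x)$ is maximal over $\FF_{3^{10}}$. The exponent $n$ in (d) need not be a power of $2$: the curve $y^{28}=x^3-3x$ is maximal over $\FF_{p^6}$ for every prime $p\equiv115\bmod168$. Neither example satisfies \eqref{standard}.
\end{example}

\section{Coverings by Hermitian curves}\label{hermitian}

\begin{thm}\label{covering}
There is an absolute constant $d_0$ with the following property. If $d\geq d_0$ and $(n,d,q)$ is as in case {\rm(c)} or {\rm(d)} of Thm.~\ref{classification}, then for no power $q'$ of $p$ is there a nonconstant morphism $\cX_{q'}\to\cC_{n,d}$ over $\overline{\FF}_p$.

Consequently, for $d\geq d_0$, $n\geq2$ and $\gcd(q,2nd)=1$, the curve $\cC_{n,d}$ is covered by $\cX_q$ over $\FF_{q^2}$ if and only if \eqref{standard} holds.
\end{thm}

In both (c) and (d), $n$ is divisible by the largest power of $2$ dividing $p+1$. Passing to a quotient, it therefore suffices to prove the following.

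\begin{pro}\label{nocover}
Let $p$ be an odd prime and $n$ the largest power of $2$ dividing $p+1$. If $d$ is odd, prime to $p$, and larger than an absolute constant, then no $\cX_q$ covers $\cC_{n,d}$ over $\overline{\FF}_p$.
\end{pro}

From now on $n$ is as in the proposition and $q$ is any power of $p$. Note that
\begin{equation}\label{nopower}
\text{no power of $p$ is $\equiv-1\bmod 2n$.}
\end{equation}
We assume that a covering exists. All constants implied by $O$ and $\gg$ are absolute, and $d$ is taken large compared with them. Put
\[ N=q+1,\qquad \kappa=N/d^{1/2},\qquad \eta=N/d^{1/4},\qquad g=(d-1)/2.\]
With $x=(x_0,x_1,x_2)$ and $\xi=x^q=(x_0^q,x_1^q,x_2^q)$, the curve $\cX=\cX_q$ is defined by $h=\langle x,\xi\rangle$. The symbol $\partial$ stands for any of the $\partial_i=\partial/\partial x_i$, so $\partial\xi=0$ and $\nabla h=\xi$. Polynomials in $x$ are always homogeneous.

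The plan is to write the functions attached to the covering in terms of $\xi$, with coefficients of height much smaller than $q$. Their orders of vanishing then contradict \eqref{nopower}. The idea of differentiating a square that is a sum of functions with few zeros comes from Diophantine geometry over function fields, see for instance \cite{CZ}.

\subsection{Heights and levels}\label{heights}
Let $K$ be the function field of $\PP^2$ over $\overline{\FF}_p$. Every extension $L/K$ used below is obtained by successively adjoining a bounded number of square roots. It is therefore separable and tame, with separable residue field extensions. A \emph{function of degree $m$} is an expression $ax_0^m$ with $a\in L$ and $m\in\ZZ$.

A \emph{place} $v$ is a prime divisor on the normalization of $\PP^2$ in $L$. If it lies over the plane curve $Z$, we let $\ord_v$ extend the order of vanishing of polynomials along $Z$, and we give $v$ the weight $|v|=\deg Z\cdot[L_v:K_Z]/[L:K]$. The \emph{size} of a set of places is its total weight. For a function $a\neq0$ one has $\sum|v|\ord_va=\deg a$, and its \emph{height} is
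\[ \hgt a=\sum_v|v|\cdot|\ord_va|.\]
Put $\hgt0=0$. These notions do not depend on $L$, and a nonconstant function has height $\gg1$. We use three elementary facts.
\begin{itemize}
\item[(H1)] The zeros and poles of $a$, and the places ramified in the field that $a$ generates, form a set of size $O(\hgt a)$; consider the minimal polynomial and its discriminant. If $a$ is a $Q$-th power, with $Q$ a power of $p$, the size is $O(\hgt(a)/Q)$.
\item[(H2)] One has $\ord_v\partial a\geq\ord_va-1$, and $\partial a$ is regular at the unramified places where $a$ is regular. So if the zeros and poles of $a$ and the ramified places lie in a set of size $m$, then $\hgt(\partial a/a)=O(m+1)$.
\item[(H3)] Boundedly many rational operations, square roots and differentiations, applied to functions of height $\leq H$, produce functions of height $O(H)$.
\end{itemize}

A \emph{form} is a homogeneous polynomial of degree $1$ or $2$ in new variables $Y_0,Y_1,Y_2$, whose coefficients are functions of one common degree. Vectors are identified with linear forms, and irreducible means absolutely irreducible. The height of a form is the largest height of a coefficient. Derivations and $p$-th roots act on the coefficients, so that $\partial(P(\xi))=(\partial P)(\xi)$. A form is \emph{normalized} if its lexicographically first nonzero coefficient is $1$.

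The \emph{level} of a list of functions of degree $0$ is the largest power $Q\leq q$ of $p$ such that all of them are $Q$-th powers. The level of a form is that of the coefficients of its normalization. Functions and forms of height $O(\eta)$ are called \emph{small}.

\begin{lem}\label{xi}
There is an absolute $\varepsilon>0$ such that the following holds for every power $r\geq 1$ of $p$ and all nonzero forms $P,P'$ of height at most $H\leq\varepsilon r$.
\begin{itemize}
\item[(a)] $P(x^r)\neq0$.
\item[(b)] If $P,P'$ are coprime, the common zeros of $P(x^r)$ and $P'(x^r)$, counted with weight and multiplicity, number $O(H)$.
\item[(c)] Let $r=q$, and let $P$ be irreducible, normalized and of level $Q$. Then $\ord_vP(\xi)\in\{0,Q\}$ outside a set of size $O(H/Q)$, and this set contributes $O(H)$ to $\hgt P(\xi)$. In particular the places with $\ord_vP(\xi)=Q$ form a set of size $(q\deg P+O(H))/Q$.
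\end{itemize}
\end{lem}
\begin{proof}
(a) Take the norm of $P$ to $K$ and clear denominators. The coefficients become polynomials of degree $O(H)<r$, so nothing cancels on substituting $Y=x^r$.

(b) Fix $i\neq j$. Eliminate the third variable, take the norm to $K$, and rescale. This gives a nonzero homogeneous $P_{ij}(Y_i,Y_j)$ whose coefficients are polynomials of degree $O(H)$ without common factor. It is a combination of $P$ and $P'$ with cofactors of height $O(H)$. So it suffices to show that the polynomials $P_{ij}(x_i^r,x_j^r)$ do not all vanish on one curve $Z$. Suppose they do, with $x_0\neq0$ on $Z$, say. On $Z$, the function $(x_j/x_0)^r$ is then a root of a nonzero polynomial with coefficients of degree $O(H)\deg Z$. Hence $r\deg_Z(x_j/x_0)=O(H)\deg Z$ for $j=1,2$. But $\deg_Z(x_1/x_0)+\deg_Z(x_2/x_0)\geq\deg Z$, so this is impossible for small $\varepsilon$.

(c) If $Q=q$, then $P$ has constant coefficients and $P(\xi)$ is the $q$-th power of an irreducible polynomial. Otherwise let $P_0$ be the $Q$-th root of $P$. It has height at most $H/Q$, and $P(\xi)=\pi^Q$ with $\pi=P_0(x^{q/Q})$. Some $\partial P_0$ is nonzero, and it is coprime to $P_0$ because $P_0$ is irreducible and normalized. By (b), $\pi$ and $\partial\pi=(\partial P_0)(x^{q/Q})$ have $O(H/Q)$ common zeros. By (H1) and (H2), the poles, the multiple zeros and the ramified zeros of $\pi$ have total multiplicity $O(H/Q)$.
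\end{proof}

A consequence of (c), which we use repeatedly, is this:
\begin{equation}\label{largelevel}
\parbox{0.82\textwidth}{if $P$ is small and irreducible, and the places where $P(\xi)$ has odd order form a set of size $O(\eta)$, then $P$ has level $\gg d^{1/4}$.}
\end{equation}

\begin{lem}\label{xside}
Let $P$ be a nonzero form whose coefficients are $p$-th powers of degree $0$, and let $v$ be a place.
\begin{itemize}
\item[(a)] If $P$ is integral with nonzero reduction at $v$, then $\ord_vP(x)\leq\deg P$. If the reduction is a nondegenerate quadratic form, then $\ord_vP(x)\leq1$. In particular $P(x)\neq0$.
\item[(b)] If $P$ is integral with nonzero reduction at $v$, this reduction is not divisible by that of the linear form $\langle x,Y\rangle$.
\item[(c)] If $P$ is normalized, and the zeros of $P(x)$ and the poles of the coefficients lie in a set of size $m$, then $\hgt P=O(m)$.
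\end{itemize}
\end{lem}
\begin{proof}
For (a), differentiate $P(x)$ once or twice and use (H2). If (b) failed, the ratios of the $x_i$ would be $p$-th powers in a separable extension of the function field of the curve $Z$ below $v$. But they generate that function field. For (c), let $m_v\leq0$ be the least order of a coefficient at $v$. Then $\deg P-\sum|v|m_v=\sum|v|(\ord_vP(x)-m_v)$, and this is at most $2m$ by (a).
\end{proof}

\noindent{\bf Good places.} Let $\theta$ be a bounded list of small functions of degree $0$, with largest height $H$ and with level $Q\geq p$. Functions \emph{derived} from $\theta$, by boundedly many rational operations and square roots, are $Q$-th powers of height $O(H)$. Consider boundedly many nonzero derived functions, and boundedly many irreducible forms $P$ with derived coefficients. Apply (H1), Lemma~\ref{xi}(c), and Lemma~\ref{xi}(b) for the $Q$-th roots with $r=q/Q$. It follows that outside a set of size $O(H/Q)$:
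\begin{itemize}
\item[$*$] $K(\theta)$ is unramified and the given functions are units;
\item[$*$] the order of each $P(\xi)$ is $0$ or the level of $P$;
\item[$*$] $P(\xi)$ and $P'(\xi)$ do not both vanish, unless $P$ and $P'$ are proportional.
\end{itemize}
The places outside this set are called \emph{good}; it is understood that all derived functions and forms in the argument at hand are included. By Lemma~\ref{xi}(c), if $P$ has level exactly $Q$, then $P(\xi)$ has a good zero. If $Q<q$, then $\theta$ is not constant and $H/Q\gg1$.

\subsection{Extension to the plane}
The covering gives nonconstant functions $u,y$ on $\cX$ with $y^n=\varphi_d(u)$. After extracting $p$-th roots we may assume that $u$ is separating.

\begin{lem}\label{plane}
There are coprime polynomials $A,B$ of degree $k=O(N/d)$ with $u=A/B$ on $\cX$, and nonzero polynomials $S,T$ such that
\begin{equation}\label{main}
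F:=B^{d+1}\varphi_d(A/B)=S^2+hT.
\end{equation}
Here $\deg S=(g+1)k\geq N/2$, and $S/B^{g+1}$ is an $(n/2)$-th power in $K$. If $n\geq4$, then $\deg S\leq3N/4$ and one of $S$, $SB$ is a square.
\end{lem}
\begin{proof}
By the Hurwitz formula for $\cX\to\cH_d$, the function $u$ has degree $m\leq2N^2/(d-3)$. We follow Lazarsfeld's method \cite{Laz}. The pencil defining $u$ gives a surjection from $\mathcal O_{\PP^2}^2$ onto a line bundle of degree $m$ on $\cX$. Its kernel $\cF$ is a rank $2$ bundle with $c_1=-N$ and $c_2=m$. One computes $\chi(\cF(N/2-1))=N^2/4-m>0$, and $H^2(\cF(N/2-1))$ is dual to $H^0(\cF(N/2-2))$. So the least $k$ with $H^0(\cF(k))\neq0$ is below $N/2$. A section of $\cF(k)$ amounts to polynomials $A,B$ with $u=A/B$. By minimality they are coprime, and the section has finitely many zeros. Thus $c_2(\cF(k))\geq0$, that is, $k(N-k)\leq m$. Hence $k=O(N/d)$.

On $\cX$ the section $y^{n/2}B^{g+1}$ has square $F$, so it is regular. It is the restriction of a polynomial $S$, as $\cX$ is a smooth plane curve. This gives \eqref{main}. We have $T\neq0$ because $\PP^2$ does not dominate $\cH_d$, and so $2\deg S\geq N$.

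Let $n\geq4$. The Hurwitz formula for $\cX\to\cC_{4,d}$ gives $m\leq4N^2/(3d-5)$, whence $(g+2)k\leq3N/4$. Suppose $y^{2i}=S'/B^{j}$ on $\cX$ with $S'$ a polynomial and $j\leq g+1$. Multiplying numerator and denominator by $B$ if necessary, we make $j$ even. As before, $y^i=S''/B^{j/2}$ for a polynomial $S''$. Then $S''^2-S'$ vanishes on $\cX$ and has degree below $N$, so it is zero. Repeating this, starting from $S'=S$, proves the remaining claims.
\end{proof}

Let $t$ satisfy $t+t^{-1}=A/B$. If $t\in K$, then $\cX$ would cover $y^n=s+s^{-1}$ by $s=t^d$. This contradicts Lemma~\ref{notss}, since $\cX$ is supersingular. So
\[ G_1=B^{d+1}t^d\qquad\text{and}\qquad G_2=B^{d+1}t^{-d}\]
are conjugate over $K$, with sum $F$. Their orders are integers, they are units away from $B=0$, and
\begin{equation}\label{Gs}
\min(\ord_vG_1,\ord_vG_2)=\ord_vB,\qquad \hgt(G_1/G_2)=2dk\geq N.
\end{equation}
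The functions $\lambda_i=\partial G_i/G_i$ have height $O(k)$. Choosing $\partial$ with $\partial t\neq0$ we have
\begin{equation}\label{separate}
G_1=(\partial F-\lambda_2F)/(\lambda_1-\lambda_2).
\end{equation}
Finally $G_1G_2/S^4=(B^{g+1}/S)^4$ is a $2n$-th power in $K$, so at every place
\begin{equation}\label{parityG}
\ord_vG_1+\ord_vG_2\equiv4\ord_vS\bmod2n.
\end{equation}

\begin{lem}\label{derivation}
There are a vector $W$ of polynomials of degree $\delta=O(\kappa)$, nonzero polynomials $E,R$, and polynomials $c,V$ such that, with $D=\langle W,\nabla\rangle$,
\begin{gather}
x\times W=E\,(B\nabla A-A\nabla B),\qquad w:=W(\xi)=RS,\label{W}\\
2(DS-cS)+RT=hV,\qquad 2cT-DT=SV.\label{system}
\end{gather}
The degrees of $c$ and $V$, if these are nonzero, are $\delta-1$ and $2\delta-2-\deg R$.
\end{lem}
\begin{proof}
By Euler's relation $B\nabla A-A\nabla B$ is orthogonal to $x$, so it equals $x\times W_0$ for a vector $W_0$ of polynomials. On $\cX$ we have $x\times\mathrm{d}x=\xi\,\omega$ for a nowhere vanishing section $\omega$ of $\Omega^1_\cX(2-q)$, and then
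\begin{equation}\label{du}
B\,\mathrm{d}A-A\,\mathrm{d}B=-W_0(\xi)\,\omega.
\end{equation}
Let $Z_0$ be the divisor of common zeros of $A$ and $B$ on $\cX$; its degree is at most $k^2$. The regular differentials on $\cH_d$ pull back to $A^iB^{g-1-i}(B\,\mathrm{d}A-A\,\mathrm{d}B)/S$ for $0\leq i<g$. So the poles of $W_0(\xi)/S$ on $\cX$ are bounded by $gZ_0$. By a dimension count there is a polynomial $E\neq0$ of degree $O(k\sqrt d)=O(\kappa)$ vanishing on $gZ_0$. Then $EW_0(\xi)=RS+Uh$ for polynomials $R,U$, and $R\neq0$ because $\mathrm{d}u\neq0$. The vector $W=EW_0-Ux$ satisfies \eqref{W}.

Now $B\,DA=A\,DB$, so $DA/A=DB/B$ is a polynomial, and $DF=2cF$ for a polynomial $c$. Also $Dh=RS$. Applying $D$ to \eqref{main} gives
\[ S\big(2(DS-cS)+RT\big)=h\,(2cT-DT).\]
As $h$ is irreducible and does not divide $S$, \eqref{system} follows.
\end{proof}

We distinguish three cases, and obtain a contradiction in each.

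\subsection{Case \texorpdfstring{$\deg R\leq\eta$}{deg R small}}
Since $\deg R\geq q-\deg S$, Lemma~\ref{plane} shows $n=2$, so $p\equiv1\bmod4$. By \eqref{W} and \eqref{system}, $S=L_S(\xi)$ and $T=L_T(\xi)$ for small linear forms $L_S,L_T$ over $K$. By \eqref{main} and \eqref{separate}, $G_i=\gamma_i\Gamma_i(\xi)$ with small functions $\gamma_i$ and small normalized quadratic forms $\Gamma_1,\Gamma_2$, conjugate to each other. Lemma~\ref{xi}(a) gives
\begin{equation}\label{tangent}
\gamma_1\Gamma_1+\gamma_2\Gamma_2=L_S^2+\langle x,Y\rangle L_T.
\end{equation}
The forms $\Gamma_1,\Gamma_2$ are coprime, since a common factor would give $G_1,G_2$ at least $q-O(\eta)$ common zeros, against \eqref{Gs}. By \eqref{largelevel} their irreducible factors have level at least $p$. Let $\theta$ consist of the coefficients of $\Gamma_1,\Gamma_2$, and let $Q$ be its level.

By \eqref{tangent}, the restriction of $\gamma_1\Gamma_1+\gamma_2\Gamma_2$ to the plane $\langle x,Y\rangle=0$ is a square. If the $\Gamma_i$ were squares $L_i^2$, this would force $\det(x,L_1,L_2)=0$, contrary to Lemma~\ref{xside}(a). So both have rank at least $2$, and their adjugate forms $\Gamma_i^\vee$ are nonzero. The vanishing of the discriminant of the restriction reads
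\begin{equation}\label{disc}
\gamma_1^2\,\Gamma_1^\vee(x)+\gamma_1\gamma_2\,\Gamma_{12}(x)+\gamma_2^2\,\Gamma_2^\vee(x)=0,
\end{equation}
where the coefficients of $\Gamma_{12}$ are bilinear in those of $\Gamma_1$ and $\Gamma_2$.

Some irreducible factor of $\Gamma_1$ has level exactly $Q$. So there is a good place $v$ with $\ord_v\Gamma_1(\xi)=Q$ and $\ord_v\Gamma_2(\xi)=0$. The numbers $e_i=\ord_v\gamma_i$ are integers, and $e_1+e_2\equiv-Q\equiv3\bmod4$ by \eqref{parityG}. From \eqref{disc} and Lemma~\ref{xside}(a) we get $|e_1-e_2|\leq2$. Hence $|e_1-e_2|=1$ and $\min(e_1,e_2)$ is odd.

Restrict \eqref{tangent} to the lattice of $v$-integral $Y$ with $\langle x,Y\rangle=0$, and compare the least orders of the coefficients. By Lemma~\ref{xside}(b), the left side gives the odd number $\min(e_1,e_2)$. The right side is the square of a linear form over $K$, so it gives an even number. This is a contradiction.

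\vspace{\baselineskip}
In the other two cases $\deg R>\eta$. Then $V=0$, so
\begin{equation}\label{flat}
DS=cS-RT/2,\qquad DT=2cT.
\end{equation}
Put $\Psi=S^2/T$ and $\Psi_i=G_i/T$. By \eqref{main} and \eqref{parityG},
\begin{equation}\label{parity}
\Psi_1+\Psi_2=h+\Psi,\qquad \ord_v\Psi_1+\ord_v\Psi_2\equiv2\ord_v\Psi\bmod2n.
\end{equation}
Once $T$ is known to be small, \eqref{separate} writes $\Psi_1$ and $\Psi_2$ as combinations of $h+\Psi$ and $\partial(h+\Psi)$, with small and mutually conjugate coefficients.

\subsection{Case \texorpdfstring{$\deg R>\eta$ and $DW$ proportional to $W$}{deg R large and DW proportional to W}}

\begin{lem}
In this case $\sigma=w/\Psi$ and $T$ are small.
\end{lem}
\begin{proof}
Write $\sigma=\sigma_1/\sigma_0$ in lowest terms; $\sigma$ has degree $\delta-1$. By \eqref{flat}, $\sigma=2c-2DS/S$. So its poles are simple, and they lie along irreducible factors $Z$ of $S$ with $Z\nmid DZ$. Such a $Z$ is a pole of $Dw/w$ unless $Z^p|w$, and $Dw/w$ has height $O(\kappa)$ by the case assumption. Therefore $\deg\sigma_0$ and $\deg\sigma_1$ are at most $N/p+O(\kappa)\leq N/2$. By B\'ezout's theorem, $\sigma$ has at least $(N-\deg\sigma_1)\deg\sigma_0\geq\frac N2\deg\sigma_0$ poles on $\cX$, counted with multiplicity. So $\sigma$ is small if we show that it has $O(\eta N)$ poles on $\cX$.

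On $\cX$, \eqref{du} gives $\sigma\omega=-ET(B\,\mathrm{d}A-A\,\mathrm{d}B)/F$, and $F$ is a product of $d+1$ non-proportional linear combinations of $A$ and $B$. The points of $Z_0$ thus contribute at most $dk^2$ poles. Any other pole $P$ is simple, and one of the $d+1$ factors vanishes there to an order $m$ prime to $p$. There are $O(N^2/d^{1/4})$ such points with $m>d^{1/4}$, and $O(\kappa N)$ points of $\cX$ where $x\times W$ vanishes.

At each remaining pole $P$ we have $S(P)=0$, so $w(P)=0$, and $\tau\mapsto P+\tau W(P)$ parametrizes the tangent line of $\cX$. This line meets $\cX$ at $P$ with multiplicity at least $q>m$. Write
\[ B(x)A(x+\tau W)-A(x)B(x+\tau W)=\sum_ja_j(x)\tau^j.\]
Then $a_m(P)\neq0$, and $a_j(P)=0$ for $j<m$. Let $j_0$ be the least index with $a_{j_0}\neq0$. As in the theory of order sequences \cite{SV}, $p|j_0$. Indeed, divide $W$ by one of its nonzero coordinates to get $W'$, and put $D'=\langle W',\nabla\rangle$. Then $D'W'=0$, so $(A/B)(x+\tau W')=\sum u_j\tau^j$ satisfies $ju_j=D'u_{j-1}$, and $D'u_0=0$. Hence $j_0u_{j_0}=0$ while $u_{j_0}\neq 0$.

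It follows that $j_0<m\leq d^{1/4}$. So all remaining poles lie on the curve $a_{j_0}=0$, which has degree $O(d^{1/4}\kappa)=O(\eta)$. This proves that $\sigma$ is small.

Consequently the denominator of $S^2/T=w/\sigma$ is small, and it remains to bound $T_0=\gcd(S,T)$. On $\cX$, it divides $F=S^2$ and $\nabla F=2S\nabla S+T\xi$. Viewing $F$ as a binary form in $A,B$, with partial derivatives $F_A,F_B$, we have
\begin{align*}
F_A\,(B\nabla A-A\nabla B)&=B\nabla F-(d+1)F\nabla B,\\
F_B\,(B\nabla A-A\nabla B)&=(d+1)F\nabla A-A\nabla F.
\end{align*}
The binary forms $F,F_A,F_B$ have no common root. So the divisor of $T_0$ on $\cX$ is at most $(d+1)Z_0$ plus the divisor of a nonzero $B\,\partial A-A\,\partial B$. This gives $N\deg T_0\leq(d+1)k^2+2kN$, so $\deg T_0=O(k)$.
\end{proof}

Put $\Psi_3=-\Psi=-(W/\sigma)(\xi)$. By the lemma, $\Psi_i=\gamma_i\alpha_i(\xi)$ for $i=1,2,3$, with small functions $\gamma_i$ and small normalized linear forms $\alpha_i$, where $\alpha_1,\alpha_2$ are conjugate. By \eqref{parity} and Lemma~\ref{xi}(a),
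\[ x=\gamma_1\alpha_1+\gamma_2\alpha_2+\gamma_3\alpha_3.\]
Every $\Psi_i$ has even order away from $BT=0$. So by \eqref{largelevel}, the list $\theta$ of coefficients of the $\alpha_i$ has level $Q\gg d^{1/4}$. Let $H$ be its largest height. The $\alpha_i$ are independent by Lemma~\ref{xside}(a), and $\gamma_i=\beta_i(x)$ for the dual basis $(\beta_i)$. At a good place each $e_i=\ord_v\gamma_i$ is $0$ or $1$ by Lemma~\ref{xside}(a), and at most one of them is nonzero by Lemma~\ref{xside}(b).

Let $Q_1$ be the level of $\alpha_1$ and $\alpha_2$. At a good zero of $\alpha_1(\xi)$ or $\alpha_2(\xi)$, \eqref{parity} says $Q_1+e_1+e_2\equiv2e_3\bmod2n$. This forces $e_1+e_2=1$ and $e_3=0$, which contradicts \eqref{nopower}. So there is no such zero. Hence $Q_1>Q$, and $\alpha_3$ has level $Q<q$. Moreover \eqref{parity} now gives $e_1=e_2=0$ at all good places. By Lemma~\ref{xside}(c), the normalizations of $\beta_1,\beta_2$ have height $O(H/Q)$. So does $\alpha_3$, which is proportional to $\beta_1\times\beta_2$.

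Let $b_1,b_2$ be the $Q$-th roots of these normalizations. They are not both $p$-th powers, so $\partial b_1\neq0$ for some $\partial$, say. The $Q$-th root of $\alpha_2$ is a $p$-th power and is orthogonal to $b_1$. Hence it is orthogonal to $\partial b_1$ as well, and proportional to $b_1\times\partial b_1\neq0$. So $\alpha_2$ and its conjugate $\alpha_1$ also have height $O(H/Q)$. We arrive at $0<H=O(H/Q)$, which is impossible since $Q\gg d^{1/4}$.

\subsection{Case \texorpdfstring{$\deg R>\eta$ and $W,DW$ independent}{deg R large and W, DW independent}}
By Lemma~\ref{xi}(b),
\begin{equation}\label{gcd}
\deg\gcd(w,Dw)=O(\kappa).
\end{equation}
If $S$ or $SB$ were a square $S_1^2$, then $S_1$ would divide $Bw$ and $B^2Dw$, contradicting \eqref{gcd}. So $n=2$ and $p\equiv1\bmod4$.

\vspace{0.5\baselineskip}\noindent{\bf A quadratic equation for $\Psi$.}
Put $R_1=DR+cR$. From \eqref{flat},
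\[ Dw=SR_1-\tfrac12R^2T,\qquad D^2w=S(DR_1+cR_1)-\tfrac32RTR_1.\]
So $w,Dw,D^2w$ lie in the ideal $(R,S)$. By Cramer's rule, so do the products of $\det(W,DW,D^2W)$ with $x_0^q$, $x_1^q$ and $x_2^q$. An ideal generated by two polynomials in $x_0,x_1,x_2$ is saturated, so it contains the determinant. The latter has degree $O(\kappa)$, less than $\deg R$ and $\deg S$, and therefore it vanishes. Thus $D^2W+aDW+bW=0$ for functions $a,b$ of height $O(\kappa)$, which gives
\[ S\,(DR_1+cR_1+aR_1+bR)=\tfrac12RT\,(3R_1+aR).\]
Now $\gcd(S,RT)$ divides $w$ and $Dw$. So by \eqref{gcd} the function $\rho=(3R_1+aR)/S$ has a denominator of degree $O(\kappa)$. If $\rho=0$, then $Dw=-R(aS/3+RT/2)$, which contradicts \eqref{gcd}. So $\rho\neq0$, and $\deg\rho=2\delta-2-\deg T$. It follows that $T$ and $\rho$ have height $O(\kappa)$. With $\rho_1=\rho T/3$, the formula for $Dw$ becomes
\[ Dw=\rho_1\Psi-aw/3-w^2/(2\Psi).\]
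Define independent small linear forms $\Lambda_1,\Lambda_2$ by
\[ \Lambda_1+\Lambda_2=\frac{DW+aW/3}{2\rho_1},\qquad \Lambda_1-\Lambda_2=\frac{W}{\sqrt{-2\rho_1}}.\]
The equation for $\Psi$ can then be written in each of the ways
\begin{equation}\label{quadratic}
\big(\Psi-(\Lambda_1+\Lambda_2)(\xi)\big)^2=4\Lambda_1(\xi)\Lambda_2(\xi),\qquad
\big(\Psi+(\Lambda_j-\Lambda_{3-j})(\xi)\big)^2=4\Psi\Lambda_j(\xi).
\end{equation}
Write $\Lambda_j=\mu_j\alpha_j$ with $\alpha_j$ normalized. Changing the sign of $\sqrt{-2\rho_1}$ interchanges $\alpha_1$ and $\alpha_2$, so this square root is defined over $K(\alpha_1)$. At places unramified in that field, \eqref{quadratic} therefore gives
\begin{equation}\label{mod2}
\ord_v\mu_j+\ord_v\alpha_j(\xi)\equiv\ord_v\Psi\bmod2.
\end{equation}
By \eqref{largelevel}, $\alpha_1$ and $\alpha_2$ have level $\gg d^{1/4}$.

By \eqref{quadratic}, $\Psi=(\Lambda_1+\Lambda_2)(\xi)+2\mu z$ with $\mu^2=\mu_1\mu_2$ and $z^2=\alpha_1(\xi)\alpha_2(\xi)$. Here $\partial z=0$, and $\mu z$ is defined over $K$. Since $\alpha_1\alpha_2$ is not a square, Lemma~\ref{xi}(a) shows that
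\begin{equation}\label{unique}
\text{$x_0^q,x_1^q,x_2^q,z$ satisfy no linear relation with small coefficients.}
\end{equation}
As $T$ is small, $\Psi_i=L_i(\xi)+b_i\mu z$ for small linear forms $L_i$ and small functions $b_i$, which are conjugate for $i=1,2$. We have $b_1+b_2=2$, so both $b_i$ are nonzero, and we can write
\[ \Psi_i=\gamma_i\,(M_i(\xi)+z).\]
Because $\partial\Psi_i/\Psi_i$ is small, \eqref{unique} gives $\partial M_i=0$. So the coefficients of $M_i$, which have degree $0$, are $p$-th powers. From \eqref{parity} and \eqref{unique},
\begin{equation}\label{cone}
x=\gamma_1M_1+\gamma_2M_2-\mu_1\alpha_1-\mu_2\alpha_2,\qquad(\gamma_1+\gamma_2)^2=4\mu_1\mu_2.
\end{equation}

Let $\theta$ consist of the coefficients of $M_1,M_2,\alpha_1,\alpha_2$, with largest height $H$ and level $Q$. By \eqref{Gs}, $M_1\neq M_2$. The span of $\alpha_1,\alpha_2$ is defined over $K$. If it contained one $M_i$, it would contain both, and hence $x$, against Lemma~\ref{xside}(a). So the forms $\Gamma_i=M_i^2-\alpha_1\alpha_2$ are nondegenerate, and $M_2=c_0M_1+c_1\alpha_1+c_2\alpha_2$ with $c_0\neq0$. Let $\beta_0,\beta_1,\beta_2$ be the basis dual to $M_1,\alpha_1,\alpha_2$, and put $y_j=\beta_j(x)$. Then
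\[ y_0=\gamma_1+c_0\gamma_2,\qquad y_j=c_j\gamma_2-\mu_j\quad(j=1,2).\]

\noindent{\bf The functions $M_i(\xi)+z$ have no good zeros.}
Suppose $v$ is a good zero of $M_i(\xi)+z$. Then $\Gamma_i(\xi)$ vanishes at $v$, so $\alpha_1(\xi)$, $\alpha_2(\xi)$, $z$ and $(M_1-M_2)(\xi)$ are units. Hence $M_{3-i}(\xi)+z$ is a unit, and the order of $M_i(\xi)+z$ is the level $Q_i$ of $\Gamma_i$. By \eqref{parity} and \eqref{mod2}, the integers $e_j=\ord_v\gamma_j$ satisfy
\[ Q_i+e_1+e_2\equiv2\ord_v\mu_1\bmod4.\]
In particular $e_1\neq e_2$, so $\min(e_1,e_2)=\ord_vy_0\geq0$, and $\mu_1,\mu_2$ are integral as well. By \eqref{cone}, the expressions
\[ y_0^2-4(c_1y_0-c_0y_1)(c_2y_0-c_0y_2)\qquad\text{and}\qquad y_0^2-4y_1y_2\]
are integral multiples of $\gamma_1$ and of $\gamma_2$, respectively. Both are nondegenerate quadratic forms evaluated at $x$, so $e_1,e_2\leq1$ by Lemma~\ref{xside}(a). Thus $\{e_1,e_2\}=\{0,1\}$. Then $\gamma_1+\gamma_2$ is a unit, and so is $\mu_1$. We find $Q_i\equiv-1\bmod4$, contradicting \eqref{nopower}.

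\vspace{0.5\baselineskip}\noindent{\bf The relation $M_2=-M_1$.}
The function $M_i(\xi)+z=\Gamma_i(\xi)/(M_i(\xi)-z)$ has at least $q$ zeros counted with multiplicity, all in a set of size $O(H/Q)$. The denominator has $O(H)$ poles. So Lemma~\ref{xi}(c) gives $q=O(HQ_i/Q)$. Hence $Q_1,Q_2>Q$, and in particular $Q<q$.

Suppose $\alpha_1,\alpha_2$ also had level above $Q$. Denoting $Q$-th roots by a tilde, $2\widetilde M_i\,\partial\widetilde M_i=\partial\widetilde\Gamma_i$ would be a multiple of the irreducible form $\widetilde\Gamma_i$. Then $\partial\widetilde M_i=0$ for all $\partial$, contrary to the definition of $Q$. So one of the $\alpha_j$ has level exactly $Q$, and $Q\gg d^{1/4}$.

At a good zero of this $\alpha_j(\xi)$ the order of $z^2$ is odd, so $z$ is not defined over $K(\theta)$. An automorphism over $K(\theta)$ sending $z$ to $-z$ maps $\Psi_1$ to a small multiple of $M_1(\xi)-z$. The image is also one of $\Psi_1,\Psi_2$. By \eqref{unique}, $M_2=-M_1$.

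\vspace{0.5\baselineskip}\noindent{\bf Bounding the height of $\theta$.}
Now $y_0=\gamma_1-\gamma_2$ and $y_j=-\mu_j$. With $\Delta=\beta_0^2-4\beta_1\beta_2$ we obtain
\[ 4\Psi_1\Psi_2=\Delta(x)\,\Gamma_1(\xi),\qquad \Gamma_1(\xi)=-(M_1(\xi)+z)(M_2(\xi)+z).\]
At a good place $\Gamma_1(\xi)$ is a unit and $\Delta(x)$ has order $0$ or $1$. By \eqref{parity}, that order is $0$ and $\ord_v\Psi$ is even. Lemma~\ref{xside}(c) shows that the normalization of $\Delta$ has height $O(H/Q)$. The same holds for the normalization $\Gamma$ of $\Gamma_1$, which is proportional to the adjugate of $\Delta$.

Fix $j\in\{1,2\}$. We claim that the normalization $\beta_j'$ of $\beta_j$ has height $O(H/Q)$. Let $q/r$ be the level of $\alpha_j$, let $\nu$ be its $(q/r)$-th root, and put $\pi=\nu(x^r)$. At good places $y_j$ and $\pi$ have order $0$ or $1$, so $y_j/\pi$ is a unit there by \eqref{mod2}. If $r$ is at most a fixed multiple of $H/Q$, the claim follows from Lemma~\ref{xside}(c). So assume that $r$ exceeds a large multiple of $H/Q$; in particular $r>1$. By (H2), the logarithmic derivatives $\lambda_i'=\partial_i(y_j/\pi)/(y_j/\pi)$ have height $O(H/Q)$. So the linear forms $U_i=\partial_i\nu+\lambda_i'\nu$ have height $O(H/Q)$, and
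\[ \beta_j=\nabla y_j=\frac{y_j}{\pi}\,\big(U_0(x^r),U_1(x^r),U_2(x^r)\big).\]
Since $\Gamma(\beta_j)=0$, Lemma~\ref{xi}(a) shows that $\Gamma(U_0,U_1,U_2)$ vanishes identically. A smooth conic contains no line, so the linear map $(U_0,U_1,U_2)$ has rank $1$. Hence $\beta_j$ is proportional to a column of its matrix, which proves the claim.

Finally, $\alpha_{3-j}$ is the tangent line of the conic $\Gamma$ at $\beta_j'$, so it has height $O(H/Q)$. We have $M_1^2=\alpha_1\alpha_2+\lambda\Gamma$ for a function $\lambda$. Evaluating at $\beta_1'+\beta_2'$, where $M_1$ vanishes and $\Gamma$ does not, gives $\hgt\lambda=O(H/Q)$. So $M_1=-M_2$ has height $O(H/Q)$ as well. Once more $0<H=O(H/Q)$, while $Q\gg d^{1/4}$. This contradiction finishes the proof of Prop.~\ref{nocover} and of Thm.~\ref{covering}.\qed

\begin{remark}
Some lower bound on $d$ is needed in Thm.~\ref{covering}. For a prime $q=p\equiv19\bmod24$, the curve $\cC_{4,3}$ belongs to case (d). Over $\FF_{q^2}$ it is isomorphic to $y^4=x^3+x$. The Hermitian curve $V^{q+1}=U^q+U$ covers the latter by $x=U^{(q-1)/2}$, $y=U^{(q-3)/8}V^{(q+1)/4}$. On the other hand, Lemma~\ref{plane} needs a pencil of degree below $N^2/4$, so our method says nothing about the genus $2$ curve $\cH_5$ over $\FF_{13^4}$ singled out in \cite{TT}.
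\end{remark}

\begin{question}
Does Thm.~\ref{covering} hold with $d_0=5$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Aoki} N.~Aoki, On supersingular cyclic quotients of Fermat curves, \emph{Comment. Math. Univ. St. Pauli} \textbf{57} (2008), 65--90.

\bibitem{BEW} B.C.~Berndt, R.J.~Evans and K.S.~Williams, \emph{Gauss and Jacobi Sums}, Wiley, 1998.

\bibitem{CZ} P.~Corvaja and U.~Zannier, Some cases of Vojta's conjecture on integral points over function fields, \emph{J. Algebraic Geom.} \textbf{17} (2008), 295--333.

\bibitem{DTT} G.~Dias, S.~Tafazolian and J.~Top, On certain maximal curves related to Chebyshev polynomials, \emph{Finite Fields Appl.} \textbf{101} (2025), 102521.

\bibitem{GK} M.~Giulietti and G.~Korchm\'aros, A new family of maximal curves over a finite field, \emph{Math. Ann.} \textbf{343} (2009), 229--245.

\bibitem{HMW} X.~Hu, L.~Ma and Y.~Wang, New families of maximal curves not covered by the Hermitian curve and their cyclic automorphism groups, arXiv:2611.11298.

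\bibitem{KTT} A.~Kazemifard, S.~Tafazolian and F.~Torres, On maximal curves related to Chebyshev polynomials, \emph{Finite Fields Appl.} \textbf{52} (2018), 200--213.

\bibitem{KR} N.~Koblitz and D.~Rohrlich, Simple factors in the Jacobian of a Fermat curve, \emph{Canad. J. Math.} \textbf{30} (1978), 1183--1205.

\bibitem{Laz} R.~Lazarsfeld, Lectures on linear series, in: \emph{Complex Algebraic Geometry}, IAS/Park City Math. Ser. \textbf{3}, Amer. Math. Soc., 1997.

\bibitem{MW} L.~Ma and Y.~Wang, New maximal elements among maximal curves, arXiv:2609.19546.

\bibitem{SV} K.-O.~St\"ohr and J.F.~Voloch, Weierstrass points and curves over finite fields, \emph{Proc. London Math. Soc.} \textbf{52} (1986), 1--19.

\bibitem{TT19} S.~Tafazolian and J.~Top, On certain maximal hyperelliptic curves related to Chebyshev polynomials, \emph{J. Number Theory} \textbf{203} (2019), 276--293; corrigendum, \textbf{269} (2025), 427--428.

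\bibitem{TT} S.~Tafazolian and J.~Top, CM theory, maximal hyperelliptic curves, and Chebyshev polynomials, arXiv:2509.00273.

\bibitem{TT2} S.~Tafazolian and J.~Top, A complete classification of maximal hyperelliptic curves related to Chebyshev polynomials, arXiv:2611.14198.

\bibitem{TaTo} S.~Tafazolian and F.~Torres, On the curve $y^n=x^m+x$ over finite fields, \emph{J. Number Theory} \textbf{145} (2014), 51--66.

\bibitem{Was} L.C.~Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Springer, 1997.

\bibitem{Weil} A.~Weil, Numbers of solutions of equations in finite fields, \emph{Bull. Amer. Math. Soc.} \textbf{55} (1949), 497--508.

\end{thebibliography}

\end{document}
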